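# Generalized Gauduchon metrics on Endo–Pajitnov manifolds, and a question of Fu, Wang and Wu

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciulică, Otiman and Stanciu determined which Endo–Pajitnov manifolds carry pluriclosed metrics and, in the diagonalizable case, astheno-Kähler metrics. Both are special cases of the $k$-Gauduchon metrics of Fu, Wang and Wu. We decide the existence of $k$-Gauduchon metrics on every Endo–Pajitnov manifold, for every $k$. In dimension three they exist exactly when the real eigenvalue of the defining matrix, or its inverse, is a Pisot number. In dimension at least four we prove that they exist on *every compact complex manifold*. This answers a question of Fu, Wang and Wu: positively in dimension at least four, and negatively in dimension three.

## 1. Introduction

Throughout, $X$ is a compact connected complex manifold of dimension $N\ge3$. We write $D=i\partial\bar\partial$ and fix $1\le k\le N-2$. A Hermitian metric $\omega$ is **$k$-Gauduchon** [FWW] if
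$$D(\omega^k)\wedge\omega^{N-1-k}=0 .$$
Pluriclosed metrics ($D\omega=0$) are $1$-Gauduchon, and astheno-Kähler metrics ($D\omega^{N-2}=0$) are $(N-2)$-Gauduchon. The excluded value $k=N-1$ gives the classical Gauduchon metrics, which always exist [G].

Fu, Wang and Wu attach to each metric a real number $\gamma_k(\omega)$, recalled in §2. It vanishes exactly when $\omega$ is conformal to a $k$-Gauduchon metric. Let $\Xi_k(X)\subset\{-1,0,1\}$ be the set of signs taken by $\gamma_k$.

Let $n\ge2$, and let $M\in \mathrm{SL}(2n+1,\mathbb Z)$ have exactly one real eigenvalue $\alpha$, which is simple, positive and different from $1$. Write the other eigenvalues, with multiplicity, as $\beta_1,\dots,\beta_n,\bar\beta_1,\dots,\bar\beta_n$, where $\operatorname{Im}\beta_j>0$. Endo and Pajitnov [EP] associate with $M$ a compact complex manifold $T_M$ of dimension $n+1$ (see §5). Define the **weights** $c_j$ and the number $\alpha_*$ by
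$$|\beta_j|^2=\alpha^{-c_j},\qquad \alpha_*=\max(\alpha,\alpha^{-1}).$$
Since $\det M=1$, we have $\sum c_j=1$. A *Pisot number* is a real algebraic integer greater than $1$ whose other conjugates have modulus less than $1$.

### Previously known results

* Ciulică, Otiman and Stanciu [COS] proved that $T_M$ has a pluriclosed metric if and only if $M$ is diagonalizable with weights $(1,0,\dots,0)$, up to order. For diagonalizable $M$ they obtained the same criterion for astheno-Kähler metrics.
* Mainenti and Moroianu [MM] classified the almost abelian Lie algebras with a $D$-closed transverse $(k,k)$-form, and studied lattices in the corresponding groups. The manifolds $T_M$ are almost abelian solvmanifolds. On Oeljeklaus–Toma manifolds the equation $D\omega^k=0$ was settled in [ADOS].
* Fu, Wang and Wu [FWW, §1] asked whether $k$-Gauduchon metrics always exist, and more precisely whether $\Xi_k(X)=\{-1,0,1\}$ for every $X$ and every $1\le k\le N-2$. They proved that $1\in\Xi_1(X)$ when $N=3$. Examples of $k$-Gauduchon metrics are known on particular manifolds [FWW, FU, LU].

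I know of no earlier general existence theorem for $k\le N-2$, and of no earlier compact complex manifold shown to have no $k$-Gauduchon metric.

The equation $D\omega^k=0$ is linear in $\omega^k$, so it can be studied by averaging. Averaging does not preserve the $k$-Gauduchon equation, so non-invariant metrics must be treated directly.

### New results

**Theorem 1.** *Let $M$ be any matrix as above, diagonalizable or not, and let $1\le k\le n-1$. Then $T_M$ admits a $k$-Gauduchon metric if and only if $n\ge3$ or $\alpha_*$ is a Pisot number.*

This follows at once from the next two theorems.

**Theorem 2.** *Let $X$ be any compact connected complex manifold of dimension $N\ge4$, and let $1\le k\le N-2$. Then $\Xi_k(X)=\{-1,0,1\}$. In particular, $X$ admits a $k$-Gauduchon metric. Moreover, every Hermitian metric on $X$ is a uniform limit of metrics conformal to $k$-Gauduchon metrics.*

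**Theorem 3.** *Let $n=2$, so that $T_M$ is a threefold. Exactly one of the following holds.*

1. *$\alpha_*$ is a Pisot number of degree $5$. Then $\Xi_1(T_M)=\{-1,0,1\}$.*
2. *$\alpha_*$ is a Pisot number of degree $3$. Then $\Xi_1(T_M)=\{0,1\}$, and every $1$-Gauduchon metric on $T_M$ is pluriclosed.*
3. *$\alpha_*$ is not a Pisot number. Then $\Xi_1(T_M)=\{1\}$, so $T_M$ has no $1$-Gauduchon metric.*

*All three cases occur. The third occurs for infinitely many pairwise non-homeomorphic threefolds.*

For comparison, we also extend the main theorem of [COS] to all $M$ and all $k$. A real $(k,k)$-form is *transverse* if it is positive on every complex $k$-plane.

**Theorem 4.** *For any $M$ and any fixed $1\le k\le n-1$, the following are equivalent.*

* (a) *$T_M$ has a Hermitian metric with $D\omega^k=0$.*
* (b) *$T_M$ has a $D$-closed transverse $(k,k)$-form.*
* (c) *$M$ is diagonalizable with weights $(1,0,\dots,0)$, up to order.*
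* (d) *$M$ is diagonalizable, and its characteristic polynomial $\chi_M$ is a cubic times a product of cyclotomic polynomials.*
* (e) *For some $d\ge1$, the $d$-fold cyclic cover of the mapping torus $T_M$ has first Betti number $2n-1$.*

The Lie-algebraic part of Theorem 4 is covered by [MM], and I do not claim it as new. Conditions (d) and (e) correct two conditions in [COS]; see the remark in §7. The main contributions of this paper are Theorems 1–3.

**Origin of the methods.** The proof of Theorem 2 uses a corrector as in periodic homogenization [BLP], together with the intermediate value argument of [FWW]. Its outline resembles Lohkamp's local deformations of scalar curvature [Lo]. Theorem 3 is an analogue of the Kazdan–Warner trichotomy, and its rigidity statement uses the first-variation argument known from that setting and due to Bourguignon. The Neumann series in §6 is the one familiar from the Beltrami equation.

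We often omit the wedge sign between forms of even degree.

## 2. The principal eigenvalue

Put $l=N-1-k\ge1$ and
$$F(\omega)=\frac{D(\omega^k)\wedge\omega^l}{\omega^N},\qquad L_\omega u=\frac{D(u\omega^k)\wedge\omega^l}{\omega^N}.$$
The operator $L_\omega$ is real and elliptic, with the principal part of a Laplacian, and $L_\omega1=F(\omega)$. For $u>0$,
$$F(u^{1/k}\omega)=u^{-1-1/k}L_\omega u. \tag{2.1}$$

We use the following standard fact [FWW, Corollary 4, Proposition 9 and its proof].

> There is a unique real number $\mu(\omega)$ for which $L_\omega u=\mu(\omega)u$ has a smooth positive solution $u$. This solution is unique up to scale. Both $\mu(\omega)$ and the normalized solution depend smoothly on $\omega$.

By definition $\gamma_k=\mu/2$. By (2.1), $\mu(\omega)=0$ exactly when $\omega$ is conformal to a $k$-Gauduchon metric.

**Lemma 2.1.**

* (a) *The kernel of $L_\omega-\mu(\omega)$ is spanned by $u$.*
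* (b) *Let $\sigma=\pm1$. If $\sigma F(\omega)\ge0$ and $F(\omega)\not\equiv0$, then $\sigma\mu(\omega)>0$.*
* (c) *If $\mu(\omega_-)<0<\mu(\omega_+)$, then some convex combination of $\omega_-$ and $\omega_+$ has $\mu=0$.*

*Proof.* (a) The operator $v\mapsto u^{-1}(L_\omega-\mu)(uv)$ has no zeroth-order term. By the strong maximum principle, its kernel consists of the constants.

(b) The operator $L'=L_\omega-F(\omega)$ has no zeroth-order term, and $L'u=(\mu-F)u$. If $\sigma\mu\le0$, then $\sigma L'u\le0$, so $u$ is constant. Hence $F\equiv\mu$, contrary to the hypotheses.

(c) This follows from the continuity of $\mu$. ∎

We also use repeatedly that $\int DA\wedge B=\int A\wedge DB$ for forms $A,B$ of even degree on a compact complex manifold.

## 3. Periodic models

Let $\mathcal P$ be the cone of constant positive $(1,1)$-forms on $\mathbb C^N$. Put $x_j=\operatorname{Re}z_j$ and $\mathbb T=(\mathbb R/2\pi\mathbb Z)^2$. Through $\theta=(x_1,x_2)$, we regard a smooth map $\mathbb T\to\mathcal P$ as a Hermitian metric on the complex torus $E=\mathbb C^N/2\pi\mathbb Z[i]^N$. The words *even* and *odd* refer to $\theta\mapsto-\theta$.

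**Proposition 3.1.** *Let $\sigma=\pm1$, and assume $N\ge4$ if $\sigma=-1$. Let $\mathcal U$ be a relatively compact open subset of $\mathcal P$. There are $t_0>0$ and even maps $P_{H,t}:\mathbb T\to\mathcal P$, smooth in $(H,t,\theta)\in\mathcal U\times(-t_0,t_0)\times\mathbb T$, such that*
$$P_{H,0}=H,\qquad \sigma\mu(P_{H,t})>0\quad\text{for }t\neq0 .$$

*Proof.* Apply Gram–Schmidt to $dz_1,\dots,dz_N$. This gives a constant coframe $\epsilon_1,\dots,\epsilon_N$, depending smoothly on $H$, with
$$H=\sum_j e_j,\qquad e_j=i\epsilon_j\wedge\bar\epsilon_j .$$
Here $\epsilon_1$ is a multiple of $dz_1$, and $\epsilon_1,\epsilon_2$ span the same space as $dz_1,dz_2$.

**The case $\sigma=1$.** Take
$$P=e_1+\exp(t\cos x_1)\,e_2+\exp(-t\cos x_1)\,e_3+\sum_{j\ge4}e_j .$$
For a $k$-element subset $I\subset\{2,\dots,N\}$, put $s_I=\mathbf 1_{2\in I}-\mathbf 1_{3\in I}$. For a function $\psi(x_1)$, the form $D\psi$ is a fixed positive multiple of $\psi''e_1$. Hence $F(P)$ is a positive constant times
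$$\sum_I\exp(-s_It\cos x_1)\,\big(\exp(s_It\cos x_1)\big)''=2\binom{N-3}{k-1}t^2\sin^2x_1 ,$$
where we used $\sum s_I=0$. Lemma 2.1(b) applies.

**The case $\sigma=-1$.** Put $m=N-1=k+l\ge 3$ and
$$b=e_1+e_2,\qquad \phi=\sin x_1+\sin x_2,\qquad G=i\partial\phi\wedge\bar\epsilon_3+i\epsilon_3\wedge\bar\partial\phi .$$
The form $G$ is real, its coefficients are even, and $DG=0$.

The form $(D\phi)^2$ is a nonzero constant multiple of $\sin x_1\sin x_2\,b^2$. The operator $f\mapsto Df\wedge b/b^2$ on $\mathbb T$ is homogeneous of order two and elliptic, with constant coefficients. So there is a nonzero real linear combination $f$ of $\cos(x_1+x_2)$ and $\cos(x_1-x_2)$, depending smoothly on $H$, with
$$Df\wedge b=(D\phi)^2 .$$
We have $G^2=-2\,i\partial\phi\wedge\bar\partial\phi\wedge e_3$ and $D(i\partial\phi\wedge\bar\partial\phi)=-(D\phi)^2$. Therefore
$$D(G^2-2f\,b\,e_3)=0. \tag{3.1}$$

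Define
$$P_t=H+tG-\tfrac12t^2f\,(b+e_3).$$
This is even, and positive for small $t$. We compute $\mu(P_t)$ to fourth order.

*Step 1: powers of $P_t$.* For $j\ge1$,
$$P_t^{\,j}=Z_j+t^2fW_j+O(t^3), \tag{3.2}$$
where
$$Z_j=H^j+jt\,GH^{j-1}+t^2\binom j2(G^2-2f\,b\,e_3)H^{j-2},$$
$$W_j=j(j-1)\,b\,e_3H^{j-2}-\tfrac j2(b+e_3)H^{j-1}.$$
The terms containing $H^{j-2}$ are absent when $j=1$. The form $W_j$ is constant, and $DZ_j=0$ by (3.1).

*Step 2: algebra modulo $b^2$.* Both $Df$ and $b$ involve only $dz_1,dz_2$ and their conjugates, so $Df\wedge b^2=0$. We may therefore compute modulo $b^2$ in any product containing $Df$.

Rename $b,e_3,\dots,e_N$ as $E_1,E_2,\dots,E_m$, and put $E_I=\prod_{i\in I}E_i$. Modulo $b^2$, every $E_i$ has square zero. Thus $H^j\equiv j!\sum_{|I|=j}E_I$. If $r=|I\cap\{1,2\}|$, the coefficient of $E_I$ in $W_j$ is $j!\,(\mathbf 1_{r=2}-r/2)$. Hence
$$W_j\equiv-\frac{j!}{2}\sum_{|I|=j,\ |I\cap\{1,2\}|=1}E_I .$$
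A set meets $\{1,2\}$ in exactly one element if and only if its complement does. The proportion of such sets among the $k$-element subsets of $\{1,\dots,m\}$ is
$$p=\frac{2kl}{m(m-1)} .$$
It follows that
$$W_kH^l\equiv H^kW_l\equiv-\frac p2H^m,\qquad W_kW_l\equiv\frac p4H^m. \tag{3.3}$$
Clearly $p>0$. Since $k+l\ge3$, we also have
$$1-p=\frac{k(k-1)+l(l-1)}{m(m-1)}>0 .$$
This is the only place where $N\ge4$ is used.

*Step 3: the eigenfunction.* Let $u_t=1+tu_1+t^2u_2+O(t^3)$ be the positive eigenfunction of $P_t$, normalized to have mean $1$ for the flat measure. Write $\mu(P_t)=t\mu_1+t^2\mu_2+O(t^3)$. The eigenvalue equation is
$$D(u_tP_t^k)\wedge P_t^l=\mu(P_t)\,u_tP_t^N. \tag{3.4}$$
At order $t$ it reads $Du_1\wedge H^m=\mu_1H^N$. Integration gives $\mu_1=0$, and then $u_1=0$. At order $t^2$, by (3.2) and (3.3), it reads
$$D\big(u_2-\tfrac p2f\big)\wedge H^m=\mu_2H^N .$$
So $\mu_2=0$ and $u_2=\frac p2f$. Consequently
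$$u_tP_t^k=Z_k+t^2f\,\big(W_k+\tfrac p2H^k\big)+O(t^3).$$

*Step 4: the eigenvalue.* Integrate (3.4), and use $DZ_k=DZ_l=0$ and (3.3):
$$\begin{aligned}
\mu(P_t)\int_Eu_tP_t^N&=\int_ED(u_tP_t^k-Z_k)\wedge(P_t^l-Z_l)\\
&=t^4\int_Ef\,Df\wedge\big(W_k+\tfrac p2H^k\big)W_l+O(t^5)\\
&=-t^4\,\frac{p(1-p)}4\int_Ei\partial f\wedge\bar\partial f\wedge H^m+O(t^5).
\end{aligned}$$
The coefficient of $t^4$ is strictly negative and continuous in $H$. All the expansions are Taylor expansions of smooth families, so they hold in every $C^r$ norm, uniformly for $H\in\overline{\mathcal U}$. Hence $\mu(P_t)<0$ for $0<|t|<t_0$, with $t_0$ independent of $H\in\mathcal U$. ∎

## 4. Proof of Theorem 2

We insert the periodic models, at high frequency, into an arbitrary metric. The main point is to control the error where the perturbation is cut off. Uniform norms on $X$ are taken with respect to a fixed background metric.

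**Proposition 4.1.** *Let $\sigma=\pm1$, with $N\ge4$ if $\sigma=-1$. Let $B$ be an open ball that is relatively compact in a holomorphic chart of $X$, and let $K\subset B$ be compact. For every Hermitian metric $\omega$ and every $\varepsilon>0$, there is a Hermitian metric $\omega'$, equal to $\omega$ outside $B$, such that*
$$\|\omega'-\omega\|_{C^0}<\varepsilon,\qquad \sigma F(\omega')>\sigma F(\omega)-\varepsilon\ \text{ on }X,\qquad \sigma F(\omega')>1\ \text{ on }K .$$

*Proof.* In the chart, regard $\omega$ as a map to $\mathcal P$. Choose a neighbourhood $W$ of $\bar B$ whose image lies in a relatively compact open set $\mathcal U\subset\mathcal P$, and apply Proposition 3.1. Choose $\tau\in C_c^\infty(W)$ with $0\le\tau<t_0$ and $\{\tau>0\}=B$.

For each $z\in W$, consider the metric $P_z=P_{\omega(z),\tau(z)}$ on the torus $E$. Denote its operator by $L_z$, its eigenvalue by $\mu(z)$, and its positive eigenfunction of mean $1$ by $u(z,\cdot)$. Then
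$$\sigma\mu(z)>0\quad\text{for }z\in B,$$
while $P_z=\omega(z)$, $u=1$ and $\mu(z)=0$ for $z\notin B$.

The metric $P_z$ is preserved by the biholomorphism $-\mathrm{id}$ of $E$ and by the translations that fix $\theta$. By uniqueness, $u(z,\cdot)$ is an even function of $\theta$ alone. Taking $\tau$ small enough, we may assume
$$|u^{1/k}P_z-\omega(z)|<\varepsilon/2\quad\text{for all }(z,\theta). \tag{4.1}$$

Let $v(z,\theta)$ be a smooth function vanishing for $z\notin \bar B$, to be chosen below. For small $s\ge0$, put
$$q=u+sv,\qquad g(z,\theta,s)=q^{1/k}P_z(\theta).$$
For $s>0$, define
$$\omega_s(z)=g\big(z,(x_1,x_2)/s,s\big).$$
This extends by $\omega$ to a smooth Hermitian metric on $X$.

*Expansion of $F(\omega_s)$.* In coordinates, $F$ is a sum of terms that are either linear in the second derivatives of the metric or quadratic in its first derivatives. The coefficients are smooth functions of the metric. The chain rule therefore gives
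$$F(\omega_s)=s^{-2}A_0+s^{-1}A_1+A_2\qquad\text{at }\theta=(x_1,x_2)/s .$$
Here $A_j(z,\theta,s)$ collects the terms with $j$ derivatives in $z$ and $2-j$ derivatives in $\theta$. Each $A_j$ is smooth up to $s=0$.

The function $A_0$ is $F$ of the torus metric $g(z,\cdot,s)$. By (2.1),
$$q^{1/k}A_0=\frac{L_zq}{q}=\mu(z)+s\,\frac{(L_z-\mu(z))v}{q}. \tag{4.2}$$
Put $r=(q^{1/k}A_1)|_{s=0}$. This function does not depend on $v$, and it vanishes for $z\notin\bar B$. It is **odd** in $\theta$, because $g(z,\theta,0)$ is even and each term of $A_1$ contains exactly one $\theta$-derivative.

*Choice of $v$.* The elliptic operator $L_z-\mu(z)$ on $\mathbb T$ commutes with $\theta\mapsto-\theta$. On odd functions it is injective, since by Lemma 2.1(a) its kernel is spanned by the even function $u$. On odd functions it also has index zero, since the straight line joining it to the flat Laplacian consists of elliptic operators commuting with the reflection. So it is invertible on odd functions, and its inverse depends smoothly on $z$ in all Sobolev spaces.

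Let $v$ be the odd solution of
$$(L_z-\mu(z))\,v=-u\,r .$$
It is smooth in $(z,\theta)$ and vanishes for $z\notin\bar B$. By (4.2),
$$q^{1/k}(s^{-2}A_0+s^{-1}A_1)=s^{-2}\mu(z)+s^{-1}\Big(q^{1/k}A_1-\frac{ur}{q}\Big).$$
The last bracket is smooth and vanishes at $s=0$. Hence
$$F(\omega_s)=s^{-2}\mu(z)\,q^{-1/k}+R(z,\theta,s)\qquad\text{at }\theta=(x_1,x_2)/s, \tag{4.3}$$
where $R$ is smooth on $W\times\mathbb T\times[0,s_0]$ for some $s_0>0$.

*Conclusion.* For $z\notin\bar B$ we have $g=\omega(z)$, so $R(z,\theta,s)=F(\omega)(z)$. By continuity the same holds for $z\in\partial B$. By uniform continuity there is a compact set $K'$ with $K\subset K'\subset B$ such that
$$|R(z,\theta,s)-F(\omega)(z)|<\varepsilon\quad\text{for all }z\notin K',\ \theta\in\mathbb T,\ s\in[0,s_0].$$
Since $\sigma\mu\ge0$, formula (4.3) gives $\sigma F(\omega_s)>\sigma F(\omega)-\varepsilon$ outside $K'$.

On $K'$ the function $\sigma\mu$ has a positive lower bound and $R$ is bounded. So $\sigma F(\omega_s)\to+\infty$ uniformly on $K'$ as $s\to0$. Together with (4.1), this shows that $\omega'=\omega_s$ has all the required properties for small $s$. ∎

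**Corollary 4.2.** *If $N\ge3$, the metrics with $F>0$ everywhere are $C^0$-dense among all Hermitian metrics on $X$. If $N\ge4$, so are the metrics with $F<0$ everywhere.*

*Proof.* Cover $X$ by compact sets $K_1,\dots,K_J$, each contained in a ball as in Proposition 4.1. Starting from $\omega$, apply that proposition to each $K_j$ in turn, with $\varepsilon<1/J$. The final metric is within $J\varepsilon$ of $\omega$, and it satisfies $\sigma F>1-J\varepsilon>0$ on every $K_j$. ∎

*Proof of Theorem 2.* Given $\omega$ and $\delta>0$, choose metrics $\omega_\pm$ within $\delta$ of $\omega$ such that $\pm F(\omega_\pm)>0$. By Lemma 2.1(b), $\mu(\omega_-)<0<\mu(\omega_+)$. By Lemma 2.1(c), some convex combination of them has $\mu=0$. This metric is within $\delta$ of $\omega$ and is conformal to a $k$-Gauduchon metric. ∎

## 5. Endo–Pajitnov manifolds

We recall the construction of [EP]. Let $a$ be a real eigenvector of $M$ for $\alpha$. Let $v_1,\dots,v_n$ be a basis of the sum of the generalized eigenspaces of the $\beta_j$, and let $S$ be the transpose of the matrix of $M$ in this basis. When $M$ is diagonalizable, we take $S=\operatorname{diag}(\beta_1,\dots,\beta_n)$.

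The rows of the matrix $(a\,|\,v_1\,|\cdots|\,v_n)$ generate a lattice $\Lambda\subset\mathbb R\times\mathbb C^n$. It acts by translations on $\mathbb H\times\mathbb C^n$, whose coordinates we write as $(w,z)$ with $w=x+iy$. Put
$$Y=(\mathbb R\times\mathbb C^n)/\Lambda,\qquad \widehat X=(\mathbb H\times\mathbb C^n)/\Lambda=\mathbb R_{>0}\times Y,\qquad \Phi(w,z)=(\alpha w,Sz).$$
Then $T_M=\widehat X/\langle\Phi\rangle$. A fundamental domain is $J\times Y$, where $J$ is the interval with endpoints $1$ and $\alpha$. We identify forms on $T_M$ with $\Phi$-invariant forms on $\widehat X$.

The torus $Y$ acts holomorphically on $\widehat X$, and $\Phi$ normalizes this action. So averaging over $Y$ commutes with $D$ and with $\Phi^*$.

Write $\kappa_0=i\,dw\wedge d\bar w$ and $\kappa_j=i\,dz_j\wedge d\bar z_j$. The **leaf part** $\Omega^{\mathrm{lf}}$ of a form $\Omega$ is its restriction to the leaves $w=\text{const}$. It is obtained by dropping all terms that contain $dw$ or $d\bar w$. If $\Omega$ is $Y$-invariant, its coefficients depend only on $y$, and
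$$D\Omega=\tfrac14\,\kappa_0\wedge\frac{d^2}{dy^2}\Omega^{\mathrm{lf}}. \tag{5.1}$$

If $M$ is diagonalizable, then
$$\omega_M=y^{-2}\kappa_0+\sum_jy^{c_j}\kappa_j$$
is a metric on $T_M$. If the weights are $(1,0,\dots,0)$ up to order, the leaf part of every power of $\omega_M$ is affine in $y$. By (5.1), every power of $\omega_M$ is then $D$-closed. This is the metric used in [COS].

Finally, $\alpha$ is irrational, because it is a positive algebraic unit different from $1$.

## 6. Threefolds: proof of Theorem 3

In this section $n=2$ and $k=l=1$.

### 6.1. Arithmetic

The degree of $\alpha$ is odd, since $\alpha$ is the only real root of its minimal polynomial. So the degree is $3$ or $5$.

Suppose the degree is $3$. Then $\chi_M$ has a quadratic factor whose constant term $|\beta_j|^2$ is a positive integer dividing $1$. Hence $\{c_1,c_2\}=\{0,1\}$, and $\alpha_*$ is a Pisot number.

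Suppose the degree is $5$. Then no $\beta_j$ has modulus $1$. Otherwise the roots of the irreducible polynomial $\chi_M$ would be closed under inversion, and $\alpha^{-1}$ would be a second real root. In this case $\alpha_*$ is a Pisot number exactly when $c_1,c_2>0$.

In both cases the eigenvalues of $M$ are distinct, so we take $S$ diagonal. Since $c_1+c_2=1$, cases 1, 2 and 3 of Theorem 3 are respectively
$$c_1c_2>0,\qquad c_1c_2=0,\qquad c_1c_2<0 .$$

The characters of $Y$ are the functions $e^{i\xi}$, where $\xi$ is a real linear form with $\xi(\Lambda)\subset2\pi\mathbb Z$. Write
$$\xi=\xi_0x+\sum_j(\zeta_jz_j+\bar\zeta_j\bar z_j),\qquad \zeta_\xi=\zeta_1dz_1+\zeta_2dz_2,\qquad |\zeta_\xi|^2=|\zeta_1|^2+|\zeta_2|^2 .$$
There is a constant $c>0$ such that
$$|\zeta_\xi|\ge c\,|\xi|^{-4}\quad\text{for all }\xi\ne0. \tag{6.1}$$
Indeed, the vector $\xi_0a+\sum(\zeta_jv_j+\bar\zeta_j\bar v_j)$ lies in $2\pi\mathbb Z^5$, and its distance from the line $\mathbb Ra$ is comparable to $|\zeta_\xi|$. This line is defined over $\mathbb Q(\alpha)$ but not over $\mathbb Q$. So some ratio of two coordinates of $a$ is an irrational algebraic number of degree at most $5$. Liouville's inequality gives (6.1).

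### 6.2. An inequality valid for all metrics

For a real $(1,1)$-form $h$ on $T_M$, put
$$Q(h)=\int_{T_M}Dh\wedge h .$$
Adding a $D$-closed form to $h$ does not change $Q(h)$. Since $k=l$, the operator $L_\omega$ is self-adjoint in $L^2(\omega^3)$, and $\mu(\omega)$ is its largest eigenvalue. Thus
$$\mu(\omega)=\max_{u\not\equiv0}\frac{Q(u\omega)}{\int u^2\omega^3}. \tag{6.2}$$

**Proposition 6.1.** *For every Hermitian metric $\omega$ on $T_M$, there are a smooth real function $u\not\equiv0$ and a number $C>0$ such that $Q(u\omega)\ge-c_1c_2\,C$.*

*Proof.* On real $(1,1)$-forms on $\mathbb C^2$, define a bilinear form by $A\wedge B=(A\cdot B)\,\kappa_1\kappa_2$, and extend it complex-bilinearly. It has signature $(1,3)$.

Put $\kappa=\kappa_1+\kappa_2$, so that $\kappa\cdot\kappa=2$. On the complexification of $\kappa^\perp$, use the Hermitian norm $|A|^2=-\frac12A\cdot\bar A$. For real $A\in\kappa^\perp$, the form $\kappa+A$ is positive exactly when $|A|<1$.

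Define
$$\nu_\xi=\frac{i\,\zeta_\xi\wedge\bar\zeta_\xi}{|\zeta_\xi|^2}\quad(\xi\ne0),\qquad \nu_0=\kappa_2 .$$
For every $\xi$ we have $\nu_\xi\cdot\nu_\xi=0$ and $\nu_\xi\cdot\kappa=1$. So $\nu_\xi=\frac12(\kappa+\nu'_\xi)$ with $\nu'_\xi\in\kappa^\perp$ of norm $1$. By Cauchy–Schwarz,
$$|\nu_\xi\cdot A|\le|A|\quad\text{for all }A\in\kappa^\perp\otimes\mathbb C. \tag{6.3}$$

For a $(1,1)$-form $h$ on $\widehat X$, let $h_\xi(y)$ denote the Fourier coefficients of its leaf part, so that $h^{\mathrm{lf}}=\sum_\xi h_\xi(y)e^{i\xi}$.

**Step 1: choice of $u$.** *There is a unique smooth function $u$ on $\widehat X$ such that $h=u\omega$ satisfies*
$$\nu_\xi\cdot h_\xi=0\quad(\xi\neq0),\qquad \nu_0\cdot h_0=y^{c_1}. \tag{6.4}$$

Write $\omega^{\mathrm{lf}}=\rho\,(\kappa+A)$ with $\rho>0$, $A\in\kappa^\perp$ and $|A|<1$, and put $\psi=\rho u$. Let $\mathcal N$ be the Fourier multiplier on $Y$ that sends $\sum B_\xi e^{i\xi}$ to $\sum(\nu_\xi\cdot B_\xi)e^{i\xi}$. Then (6.4) reads
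$$\psi+\mathcal N(\psi A)=y^{c_1}.$$
Fix $y$. By (6.3) and Parseval's identity, the operator $\psi\mapsto\mathcal N(\psi A)$ on $L^2(Y)$ has norm at most $\max_Y|A(y,\cdot)|<1$. So there is a unique solution $\psi(y,\cdot)\in L^2(Y)$. It is real, because $\nu_{-\xi}=\nu_\xi$ is real.

To prove smoothness, note that $\mathcal N$ commutes with translations. For $\tau\in Y$, the function $\psi(y,\cdot+\tau)$ therefore solves the same equation with $A(y,\cdot+\tau)$ in place of $A(y,\cdot)$. The corresponding invertible operators depend smoothly on $(y,\tau)$ in operator norm. Hence $(y,\tau)\mapsto\psi(y,\cdot+\tau)$ is a smooth map into $L^2(Y)$. So all derivatives of $\psi$ are locally square integrable on $\widehat X$, and $\psi$ is smooth. This proves the claim.

The first condition in (6.4) says that $h$ is $\partial\bar\partial$-closed on every leaf. The second says that the $\kappa_1$-component of the $Y$-average of $h$ is the $\Phi$-invariant form $y^{c_1}\kappa_1$. Both conditions are preserved by $\Phi^*$. By uniqueness, $u$ descends to $T_M$. Clearly $u\not\equiv0$.

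Write $h=h^{\mathrm{av}}+h^{\mathrm{osc}}$, where $h^{\mathrm{av}}$ is the $Y$-average. Both summands are forms on $T_M$. Integrating first over $Y$ shows that the cross term vanishes, so
$$Q(h)=Q(h^{\mathrm{av}})+Q(h^{\mathrm{osc}}).$$

**Step 2: the average.** Write the leaf part of $h^{\mathrm{av}}$ as
$$g(y)=h_0(y)=\sum_{r,s=1}^2g_{rs}(y)\,i\,dz_r\wedge d\bar z_s .$$
By (6.4), $g_{11}=y^{c_1}$. We first show that $g_{22}>0$.

For $\xi\neq0$, the real and imaginary parts of $h_\xi$ are orthogonal to the nonzero null vector $\nu_\xi$. In signature $(1,3)$ this implies $h_\xi\cdot\bar h_\xi\le0$. By Parseval's identity, with the normalized Haar measure on $Y$,
$$2(g_{11}g_{22}-|g_{12}|^2)=g\cdot g\ \ge\ \int_Yu^2\,\omega^{\mathrm{lf}}\cdot\omega^{\mathrm{lf}}>0 .$$
Hence $g_{22}>0$.

By (5.1), there is a constant $C_0>0$ such that
$$Q(h^{\mathrm{av}})=C_0\int_J\big(g_{11}''g_{22}+g_{11}g_{22}''-2\operatorname{Re}(g_{12}''\bar g_{12})\big)\,dy .$$
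Invariance under $\Phi$ means that $\beta_r\bar\beta_s\,g_{rs}(\alpha y)=g_{rs}(y)$. Since $\alpha|\beta_1\beta_2|^2=1$, the functions $g_{11}'g_{22}$, $g_{11}g_{22}'$ and $g_{12}'\bar g_{12}$ are invariant under $y\mapsto\alpha y$. We may therefore integrate by parts without boundary terms. Using $g_{11}''=-c_1c_2\,y^{c_1-2}$, we obtain
$$Q(h^{\mathrm{av}})=2C_0\int_J\big(g_{11}''g_{22}+|g_{12}'|^2\big)\,dy\ \ge\ -c_1c_2\,C,$$
where $C=2C_0\int_Jy^{c_1-2}g_{22}\,dy>0$.

It remains to prove that $Q(h^{\mathrm{osc}})\ge0$.

**Step 3: removing the leaf part of $h^{\mathrm{osc}}$.** For $\xi\ne0$, complete $\zeta_\xi/|\zeta_\xi|$ to a unitary coframe of $\mathbb C^2$ by a form $\zeta'$. By (6.4), $h_\xi$ has no $\zeta'\wedge\bar\zeta'$-component. Therefore
$$h_\xi=i\zeta_\xi\wedge p_\xi+i\bar\zeta_\xi\wedge q_\xi .$$
Here the $(0,1)$-form $p_\xi$ and the $(1,0)$-form $q_\xi$ are obtained from $h_\xi$ by linear maps that are independent of $y$ and have norm $O(|\zeta_\xi|^{-1})$.

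The coefficients $h_\xi$ and their $y$-derivatives decay faster than any power of $|\xi|$, locally uniformly in $y$. By (6.1), the series $p=\sum_{\xi\ne0} p_\xi e^{i\xi}$ and $q=\sum_{\xi\ne0} q_\xi e^{i\xi}$ define smooth forms on $\widehat X$. The forms $h^{\mathrm{osc}}$ and $\partial p+\bar\partial q$ have the same leaf part. Since $h^{\mathrm{osc}}$ is real, the $(1,0)$-form $\eta=\frac12(q+\bar p)$ satisfies
$$(h^{\mathrm{osc}}-\partial\bar\eta-\bar\partial\eta)^{\mathrm{lf}}=0. \tag{6.5}$$

Choose $\chi\in C_c^\infty(\mathbb R_{>0})$ with $\sum_{j\in\mathbb Z}\chi(\alpha^jy)=1$, and replace $\eta$ by $\sum_j(\Phi^j)^*(\chi(y)\eta)$. Equation (6.5) still holds, because $\chi(y)$ is constant on leaves and $h^{\mathrm{osc}}$ is $\Phi$-invariant. Now $\eta$ is a form on $T_M$. Hence
$$\tilde h=h^{\mathrm{osc}}-\partial\bar\eta-\bar\partial\eta$$
is a real $(1,1)$-form on $T_M$ with zero leaf part, and $Q(\tilde h)=Q(h^{\mathrm{osc}})$.

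**Step 4: forms with zero leaf part.** On $\widehat X$ we can write uniquely
$$\tilde h=i\,dw\wedge\bar\lambda+i\lambda\wedge d\bar w ,$$
where $\lambda$ is a $(1,0)$-form whose $dw$-coefficient is real. By uniqueness, $\Phi^*\lambda=\alpha^{-1}\lambda$. So the $(2,3)$-form $\kappa_0\wedge\bar\partial\bar\lambda\wedge\lambda$ descends to $T_M$. We compute
$$\begin{aligned}
D\tilde h\wedge\tilde h&=-2\operatorname{Re}\big(\kappa_0\wedge\partial\bar\partial\bar\lambda\wedge\lambda\big)\\
&=2\,\kappa_0\wedge\partial\lambda\wedge\overline{\partial\lambda}-2\operatorname{Re}\,d\big(\kappa_0\wedge\bar\partial\bar\lambda\wedge\lambda\big).
\end{aligned}$$
If $(\partial\lambda)^{\mathrm{lf}}=\varphi\,dz_1\wedge dz_2$, the first term is $2|\varphi|^2\kappa_0\kappa_1\kappa_2$. Stokes' theorem gives $Q(\tilde h)\ge0$. ∎

### 6.3. Proof of Theorem 3

By Corollary 4.2, or by [FWW, Theorem 6], we always have $1\in\Xi_1(T_M)$.

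*Case $c_1c_2>0$.* By (5.1),
$$D\omega_M\wedge\omega_M=-\tfrac12c_1c_2\,y^{-1}\kappa_0\kappa_1\kappa_2<0 .$$
Lemma 2.1(b) and (c) give $\Xi_1=\{-1,0,1\}$.

*Case $c_1c_2<0$.* Proposition 6.1 and (6.2) give $\mu(\omega)>0$ for every metric $\omega$.

*Case $c_1c_2=0$.* Proposition 6.1 and (6.2) give $\mu\ge0$ for every metric, and $\omega_M$ is pluriclosed. So $\Xi_1=\{0,1\}$.

Let $\omega$ be $1$-Gauduchon in this case, and let $h$ be any real $(1,1)$-form. Put $\omega_t=\omega+th$, and let $u_t$ be its normalized positive eigenfunction, with $u_0=1$. The function $t\mapsto\mu(\omega_t)$ attains its minimum value $0$ at $t=0$. Differentiate the identity
$$\mu(\omega_t)\int u_t^2\omega_t^3=Q(u_t\omega_t)$$
at $t=0$. Since $D\omega\wedge\omega=0$, this gives
$$0=2\int D\omega\wedge(h+\dot u_0\,\omega)=2\int D\omega\wedge h .$$
As $h$ is arbitrary, $D\omega=0$.

*Examples.* Take for $M$ the companion matrix of one of the following polynomials, where $r\ge3$ is an integer.

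| Polynomial | Case |
|---|---|
| $x^5+rx-1$ | 1 |
| $(x^3+x-1)(x^2+1)$ | 2 |
| $x^5+rx^3-1$ | 3 |

Each polynomial has constant term $-1$ and exactly one real root, which is simple and lies in $(0,1)$. By Rouché's theorem, the first has exactly one root in the open unit disc and the third has exactly three, and neither has a root on the unit circle. So $c_1c_2>0$ for the first and $c_1c_2<0$ for the third.

For the third family, the torsion subgroup of $H_1(T_M,\mathbb Z)=\mathbb Z\oplus\operatorname{coker}(M^T-I)$ has order $|\chi_M(1)|=r$. These threefolds are therefore pairwise non-homeomorphic. ∎

Theorem 1 now follows from Theorem 2 when $n\ge3$ and from Theorem 3 when $n=2$.

## 7. Proof of Theorem 4

The metric $\omega_M$ of §5 gives (c)⇒(a), and (a)⇒(b) is clear.

**(b)⇒(c).** Average the given form over $Y$, and let $\Psi_y$ be the leaf part of the average. View $\Psi_y$ as a Hermitian quadratic form on $\Lambda^k\mathbb C^n$. It is positive on nonzero decomposable vectors, it is affine in $y$ by (5.1), and $\Psi_{\alpha y}(Sv)=\Psi_y(v)$. By compactness of the Grassmannian, every nonzero decomposable $v$ satisfies
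$$\|S^jv\|^2\asymp\Psi_1(S^jv)=\Psi_{\alpha^{-j}}(v)=A_v+B_v\alpha^{-j}\qquad(j\in\mathbb Z), \tag{7.1}$$
where $A_v,B_v\ge0$ are not both zero.

*Diagonalizability.* Suppose $S$ has a Jordan chain of length at least $2$. Since $k-1\le n-2$, we can choose initial segments of the Jordan chains with total length $k-1$, leaving at least two vectors of this chain unused. The segments span an invariant subspace $V$. The next two vectors $v',v''$ of the chain satisfy
$$Sv'\equiv\beta v',\qquad Sv''\equiv\beta v''+v'\pmod V .$$
Let $v$ be the wedge product of a basis of $V$ with $v''$. Then $\|S^jv\|^2\asymp(1+j^2)\varrho^{\,j}$ for some $\varrho>0$, contradicting (7.1). So $S$, and hence $M$, is diagonalizable.

*The weights.* Applying (7.1) to wedge products of eigenvectors gives
$$c_I:=\sum_{i\in I}c_i\in\{0,1\}\quad\text{whenever }|I|=k .$$
The mean of the numbers $c_I$ is $k/n$, so both values occur. Exchanging one index shows that $c_i-c_j\in\{0,\pm1\}$. So for some $1\le r\le n-1$ there are $r$ weights equal to $c+1$ and $n-r$ weights equal to $c$, where $c=(1-r)/n$. If $r=1$, we have (c).

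Suppose $r\ge2$. Then $c<0$, so $k>n-r$. The smallest $c_I$ is $kc+k-(n-r)$. Its vanishing is equivalent to
$$k=(n-k)(n-r).$$
In particular $n-k\ge2$. If also $n-r\ge2$, exchanging two indices in a minimizing set gives $c_I=2$, which is impossible. Hence $r=n-1$ and $n=2k\ge4$, and the weights are
$$\Big(\frac1k,\dots,\frac1k,\frac1k-1\Big).$$

We exclude these weights by a Galois argument of the kind used in [ADOS]. Put $\ell(\lambda)=2k\log|\lambda|/\log\alpha$. Then $\ell(\alpha)=2k$, and every other eigenvalue has $\ell=-1$ or $\ell=k-1$. Since $\alpha$ is a unit, the values of $\ell$ on its conjugates sum to zero. So at least $2k\ge4$ conjugates have $\ell=-1$.

Choose four distinct such conjugates $\beta,\bar\beta,\beta',\bar\beta'$. They satisfy $\beta\bar\beta=\beta'\bar\beta'$. Apply a Galois automorphism sending $\beta$ to $\alpha$. The left side then has $\ell\ge2k-1$, and the right side has $\ell\le2k-2$. This is a contradiction.

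**(c)⇔(d).** Assume (c). As in §6.1, an eigenvalue of modulus $1$ cannot be conjugate to $\alpha$. So the minimal polynomial of $\alpha$ is a cubic, and all roots of the complementary factor of $\chi_M$ have modulus $1$. By Kronecker's theorem, that factor is a product of cyclotomic polynomials. Conversely, (d) forces $n-1$ of the weights to vanish, and the weights sum to $1$.

**(d)⇔(e).** The cover $\widehat X/\langle\Phi^d\rangle$ has first Betti number $1+\dim\ker(M^d-I)$. So (d) implies (e).

Conversely, suppose $\dim\ker(M^d-I)=2n-2$. On this rational subspace $M$ is diagonalizable, with roots of unity as eigenvalues. The three remaining eigenvalues $\alpha,\beta,\bar\beta$ satisfy $\alpha|\beta|^2=1$. They are distinct and lie off the unit circle, so they are simple. This gives (d). ∎

**Remark.** For diagonalizable $M$, the main theorem in the March 2024 arXiv version of [COS] lists two further conditions as equivalent to (c). One is that $\chi_M$ is a cubic times a self-reciprocal polynomial. The other is that $b_2(T_M)=n-1$. Neither is sufficient. Take $n=3$ and
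$$\chi_M=(x^3+x-1)(x^4+3x^2+1).$$
The quartic is self-reciprocal, with roots $\pm i\big(\tfrac{1+\sqrt5}{2}\big)^{\pm1}$. Exactly two pairs of eigenvalues have product $1$, so $b_2=2=n-1$. But no weight vanishes, so (c) fails. Conditions (d) and (e) replace these two conditions.
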